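# The classification of fusion categories generated by an object of dimension $\sqrt2$ or $\sqrt3$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify the fusion categories generated by an object of Frobenius–Perron dimension $\sqrt2$ or $\sqrt3$. The object need not be self-dual or normal, and the category need not be unitary. The categories fall into families indexed by reciprocal polynomials over a finite field, together with a sign and a cyclic code when the dimension is $\sqrt3$. The same classification holds for unitary categories generated by an object of dimension $\sqrt5$. More generally, it holds for an object $X$ of dimension $\sqrt p$, with $p$ any prime, provided that $X\otimes X^*$ generates a weakly group-theoretical subcategory.

## 1. Introduction

A basic problem about small fusion categories is to find all those generated by an object $X$ of dimension less than $2$. For self-dual $X$ the answer is the $ADET$ classification. Edie-Michell computed the Brauer–Picard groups of the $ADE$ categories in order to go beyond this case [EM1]. He then used them to classify the categories whose adjoint subcategory is generated by $X\otimes X^*$ [EM2].

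Without that assumption, extension theory has no starting point. The subcategories generated by $X\otimes X^*$ and $X^*\otimes X$ may differ, and the adjoint subcategory may be arbitrarily large. The unitary case of dimension $\frac{1+\sqrt5}{2}$ was settled in [EM3], using [Liu, IMP]; see [HL] for recent work on Fibonacci generators. The smallest case, dimension $\sqrt2$, is posed as a problem in [EM3].

We solve that problem, and the corresponding one for $\sqrt3$. These are the dimensions strictly between $1$ and $2$ whose square is an integer.

Fix a prime $p$. Call $f\in\mathbb F_p[t]$ *admissible* if, for some $N\ge1$,
$$f=t^{2N}-1+\sum_{i=1}^{N-1}c_i\,(t^{2N-i}-t^i).$$
Let $m$ be the largest integer with $f\in\mathbb F_p[t^m]$, and put
$$T_f=\{\chi\in(\mathbb F_p^\times)^{\mathbb Z/m}:\ \chi_i\chi_{i+N}=1\text{ for all }i\}.$$
A *datum* is a triple $(f,\varepsilon,H)$, where $f$ is admissible, $\varepsilon\in\mathbb F_p^\times$, and $H\subseteq T_f$ is a subgroup stable under the cyclic shift. The group $H$ acts on $V=\mathbb F_p[t]/(f)$ by $t^i\mapsto\chi_it^i$, preserving the span $L$ of $1,t,\dots,t^{N-1}$. In Section 3 we attach to a datum a quadratic form $q$ on $V$ and an invertible bimodule category $\mathcal M(f,\varepsilon,H)$ over $\operatorname{Rep}(L\rtimes H)$.

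**Theorem 1.1.** *Let $C$ be a fusion category generated by an object $X$ of Frobenius–Perron dimension $\sqrt p$. If $p\ge5$, assume that $X\otimes X^*$ generates a weakly group-theoretical subcategory. This is automatic when $p=5$ and $C$ is unitary.*

*Then there is a datum such that $\operatorname{Ad}(C)\simeq\operatorname{Rep}(L\rtimes H)$, and $C$ is a cyclic extension of this category whose degree one component contains $X$ and is $\mathcal M(f,\varepsilon,H)$. Conversely, every such extension is generated by an object of dimension $\sqrt p$.*

The extensions can be counted.

**Theorem 1.2.** *Fix a datum.*

1. *A $\mathbb Z/M$-extension with degree one component $\mathcal M(f,\varepsilon,H)$ exists if and only if multiplication by $t^M$ on $V$ belongs to $H$.*
2. *In that case, count extensions up to twisting by $H^3(\mathbb Z/M,\mathbb C^\times)$. For $H=1$ there are $p$ of them if $(t-1)f$ divides $t^M-1$, and one otherwise. For $H\ne1$ there are $|H^2(\mathbb Z/M,\widehat H)|\le2$.*
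3. *The pair $(C,X)$ determines $(V,q,L)$ and the coset $tH\subseteq O(V,q)$ up to isometry. For $H=1$ it therefore determines $f$, and $\varepsilon$ modulo squares.*

Below dimension $2$ the families are as follows.

| Dimension | Principal graph of $X$ | $\operatorname{Ad}(C)$ | Families for a given $N$ |
|---|---|---|---|
| $\sqrt2$ | $A_3$ | $\operatorname{Vec}(\mathbb F_2^N)$ | exactly $2^{N-1}$, given by $f$ |
| $\sqrt3$ | $D_4$ | $\operatorname{Vec}(\mathbb F_3^N)$ | exactly $2\cdot3^{N-1}$, given by $f$ and a sign |
| $\sqrt3$ | $A_5$ | $\operatorname{Rep}(\mathbb F_3^N\rtimes H)$ | given by $f$, a sign, and a non-zero binary cyclic code $H$ of length $\gcd(m,N)$ |

In particular, all these categories are solvable. This fails in dimension $2$: the category of $\langle(12)\rangle$-bimodules in $\operatorname{Vec}(S_n)$ is generated by the two-dimensional object supported on the double coset of $(12\cdots n)$. We do not treat the dimensions $2\cos(\pi/h)$ with irrational square.

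The proof avoids classifying quotients of free products. We study instead the last tensor power of $X$ that is simple. The module it generates shows that $\operatorname{Ad}(C)$ has a pointed subcategory of $p$-power index. After de-equivariantizing, we show that the Drinfeld centre is pointed. The isomorphism $\operatorname{BrPic}\cong\operatorname{Aut}^{\rm br}(Z)$ then reduces the problem to linear algebra.

Section 2 contains the background, and Section 3 constructs the bimodules. Section 4 describes objects of dimension $\sqrt p$ in weakly group-theoretical categories. Section 5 studies the powers of $X$. Theorem 1.1 is proved in Section 6, and Theorem 1.2 in Section 7.

Several earlier works are related to ours. Etingof and Galindo [EG] relate certain $G$-crossed braided categories generated by objects of dimensions $1$ and $\sqrt p$, for odd $p$, to reflection groups over $\mathbb F_p$. Reciprocal polynomials over $\mathbb F_2$ occur in Price's classification of Powers' binary shifts of finite commutant index [Pri], where Clifford generators are part of the definition. Our use of the last simple power imitates Tutte's use of longest transitive arcs in cubic graphs [Tut]. Lemma 2.1 adapts Burnside's integrality argument, which was brought to fusion categories in [ENO3].

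## 2. Preliminaries

We work over $\mathbb C$ and refer to [EGNO] for the general theory. We write $d$ for Frobenius–Perron dimension, omit the symbol $\otimes$, and write $\langle Y\rangle$ for the fusion subcategory generated by $Y$. In a multi-fusion category, $d(y)^2$ means $d(yy^*)$. A $p'$-group is a group of order prime to $p$.

### 2.1. Fusion categories and algebra objects

If $d(Y)$ is an integer then $\langle Y\rangle$ is integral. If $C$ is generated by a simple object $X$, its universal grading is cyclic with $X\in C_1$. Moreover, $C_0=\operatorname{Ad}(C)$ is generated by $X^jX^{*j}$ for large $j$.

Let $B\subseteq C$ be a fusion subcategory and $x\in C$ a simple object. The largest subobject $(xx^*)_B$ of $xx^*$ lying in $B$ is a connected separable algebra. Its category of modules is the $B$-module category $Bx$ generated by $x$. We have
$$\sum_{z\in\operatorname{Irr}(Bx)}d(z)^2=\frac{d(B)\,d(x)^2}{d((xx^*)_B)}.\tag{2.1}$$
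Also $d((xx^*)_B)$ divides $d(x)^2$, since the quotient is the dimension of $x^*\otimes_{(xx^*)_B}x$. If $(xx^*)_B=\mathbf 1$, then $y\mapsto yx$ is fully faithful on $B$.

Every connected separable algebra in $\operatorname{Rep}(G)$ has the form
$$\operatorname{Ind}_S^G\operatorname{End}(\pi),\tag{2.2}$$
with $\pi$ an irreducible projective representation of a subgroup $S$ [Ost]. Its dimension is $[G:S](\dim\pi)^2$, and $\dim\pi$ divides $|S|$.

### 2.2. Centres and extensions

Let $F:Z(C)\to C$ be the forgetful functor and $I$ its adjoint. By [ENO2], invertible $C$-bimodules $\mathcal M$ correspond to braided auto-equivalences $\varphi$ of $Z(C)$. They are related by isomorphisms of bimodule endofunctors of $\mathcal M$,
$$\varphi(z)\otimes-\ \cong\ -\otimes z.\tag{2.3}$$
As a left module category, $\mathcal M$ is the category of modules over an indecomposable summand of the algebra $F\varphi I(\mathbf 1)$.

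Since $H^4(\mathbb Z/M,\mathbb C^\times)=0$, the extension theory of [ENO2] takes the following form. A $\mathbb Z/M$-extension with degree one component $\mathcal M$ exists exactly when there is a monoidal isomorphism $\eta:\varphi^M\to\operatorname{Id}$ commuting with $\varphi$. Up to twisting by $H^3(\mathbb Z/M,\mathbb C^\times)$, the extensions then form a torsor over $H^2(\mathbb Z/M,\operatorname{Inv}Z(C))$.

We use freely the equivalence, given by equivariantization, between categories with a $G$-action and categories over $\operatorname{Rep}(G)$ [DGNO, Section 4].

### 2.3. Weakly group-theoretical categories

We need three known facts.

* Weakly group-theoretical categories are closed under Morita equivalence, extensions, equivariantizations, centres, subcategories and quotients. They include all categories whose dimension is an integer with at most two prime divisors [ENO3].
* An integral category of dimension $p^j>1$ has a non-trivial $\mathbb Z/p$-grading, and its simple objects have $p$-power dimension [ENO1, GN].
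* A weakly group-theoretical braided category has a Tannakian subcategory $\operatorname{Rep}(\Gamma)$ whose *core*, the de-equivariantization of its centralizer, is pointed or is the product of a pointed category and an Ising category. In the integral case the core is pointed [Nat].

**Lemma 2.1.** *An integral fusion category with a pointed subcategory of $p$-power index is weakly group-theoretical.*

*Proof.* A subcategory $D\subseteq C$ gives a connected étale algebra $R\in Z(C)$ of dimension $d(C)/d(D)$, whose category of local modules is $Z(D)$ [DMNO, Theorem 4.10]. So it suffices to prove the following by induction on $d(Z)$: if $Z$ is an integral modular category, $R$ is a connected étale algebra of dimension $p^j$, and $Z^0_R$ is weakly group-theoretical, then so is $Z$.

Assume $j>0$, and use the positive spherical structure. As $p\mid d(R)$, some simple summand $z\ne\mathbf 1$ of $R$ has dimension prime to $p$. Restriction of local modules intertwines the $S$-matrices [KO, Section 4]. Hence the Hopf link coloured by $R$ and $z$ has value
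$$S_{R,z}=p^jk,\qquad k=\sum_{Y\in\operatorname{Irr}(Z_R^0)}d_{Z^0_R}(Y)\,[Y:z].$$
The integer $k$ is the dimension of the local part of the free module $R\otimes z$, so $1\le k\le d(z)$. Since $S_{R,z}/d(z)$ is an algebraic integer, $k=d(z)$. Thus $S_{R,z}=d(R)d(z)$, and $z$ centralizes $R$. As $z\subseteq R$ has trivial twist, $\langle z\rangle$ is a non-trivial Tannakian subcategory $\operatorname{Rep}(\Gamma)$.

Let $E$ be its regular algebra. Then $R\otimes E$ is an étale algebra of dimension $p^j$ in $Z^0_E$, and $\Gamma$ permutes its connected components transitively. So a component $R_1$ has $p$-power dimension in $Z^0_E$. The category $Z^0_{R_1}$ is a subcategory of a quotient of $Z^0_R$, hence is weakly group-theoretical. By induction so is $Z^0_E$. Finally, $Z$ is an equivariantization of an extension of $Z^0_E$. ∎

## 3. The bimodules $\mathcal M(f,\varepsilon,H)$

### 3.1. Quadratic spaces

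Let $f=\sum f_it^i$ be admissible, and put $v_i=t^i\in V$ for $i\in\mathbb Z$. Let $(b_j)_{j\in\mathbb Z}$ satisfy the recurrence $\sum_if_ib_{i+j}=0$, with $b_j=0$ for $|j|<N$ and $b_N=\varepsilon$. Then $b_{-N}=\varepsilon$. The reversed sequence satisfies the same recurrence, so $b_{-j}=b_j$.

Thus $\langle v_i,v_j\rangle=b_{j-i}$ is a $t$-invariant symmetric bilinear form. It vanishes on $L$ and on $t^NL$, and pairs them by an invertible triangular matrix. Define
$$q(u+u')=\langle u,u'\rangle\qquad(u\in L,\ u'\in t^NL).$$

The forms $q$ and $q\circ t$ have the same polarization, so they agree provided $q(v_{2N})=0$. This holds because
$$q(v_{2N})=q\Big(\sum_{i>N}f_iv_i\Big)=q\Big(\sum_{i<N}f_iv_i\Big)=0.$$
Since $b_j=0$ unless $j\equiv N\pmod m$, the group $T_f$ also preserves $q$. We identify $\mathbb F_p$ with $\frac1p\mathbb Z/\mathbb Z$.

**Lemma 3.1.** *Let $V$ be a finite abelian group with a non-degenerate quadratic form $q$, a Lagrangian subgroup $L$, and an isometry $\varphi$. Suppose that*
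$$[L:L\cap\varphi L]=p,\qquad\bigcap_j\varphi^jL=0.$$
*Then $(V,q,L,\varphi)$ is isomorphic to the space above, with $\varphi=t$, for a unique admissible $f$ and for an $\varepsilon$ unique modulo squares. The subgroups of $O(V,q)$ that preserve $L$ and are normalized by $\varphi$ are the shift-stable subgroups of $T_f$.*

*Proof.* Put $L_j=L\cap\varphi L\cap\dots\cap\varphi^jL$. Each index $[L_j:L_{j+1}]$ is $1$ or $p$. If it is $1$, then $L_j$ is $\varphi$-stable and hence zero. So $|L|=p^N$, $|L_{N-1}|=p$ and $L_N=0$, for some $N$.

Choose a generator $v_{N-1}$ of $L_{N-1}$, and put $v_i=\varphi^{i-N+1}v_{N-1}$. Then $v_0,\dots,v_{N-1}$ lie in $L$, while $v_{-1}$ and $v_N$ do not. Hence $v_i\in L_i\setminus L_{i+1}$ for $0\le i<N$, and these elements form an $\mathbb F_p$-basis of $L$.

We have $\langle v_i,v_j\rangle=0$ for $|i-j|<N$. As $v_N\notin L=L^\perp$, the value $\varepsilon=\langle v_0,v_N\rangle$ is non-zero. So $L$ and $\varphi^NL$ are perfectly paired, and $v_0,\dots,v_{2N-1}$ is a basis of $V$.

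Let $f$ be the characteristic polynomial of $\varphi$. Pairing $\sum f_iv_i=0$ with $v_N$ gives $f_0=-1$. Since $\varphi^{-1}$ is the adjoint of $\varphi$, it has the same characteristic polynomial, so $f_{2N-i}=-f_i$. Also
$$f_0f_N\varepsilon=q\Big(\sum_{i\le N}f_iv_i\Big)=q\Big(\sum_{i>N}f_iv_i\Big)=0.$$
Thus $f$ is admissible. The only choice made was the scaling of $v_{N-1}$, which changes $\varepsilon$ by a square.

A subgroup as in the statement preserves every $\varphi^jL$, and hence every line $\mathbb F_pv_i$. Suppose one of its elements sends $v_i$ to $\chi_iv_i$. Up to scalars, the only linear relation among $v_j,\dots,v_{j+2N}$ is given by $f$. So $\chi_{i+j}=\chi_j$ whenever $f_i\ne0$, and $\chi$ has period $m$. Preservation of $\langle v_i,v_{i+N}\rangle$ gives $\chi\in T_f$. The converse is clear. ∎

### 3.2. The construction

Fix a datum. Let $P=\operatorname{Vec}(V/L)$. The splitting $V=L\oplus t^NL$ identifies $Z(P)$ with the pointed modular category of $(V,q)$. Let $P_1$ be the invertible bimodule corresponding to $\varphi=t$, and choose a simple object $x\in P_1$.

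By Section 2.2, $Q=xx^*$ is the group algebra of $(L+\varphi L)/L$, a group of order $p$. The rule $y\mapsto xyx^*$ gives a tensor equivalence $\psi:P\to{}_QP_Q$.

The group $H$ acts on $P$ through its action on $V/L$, and $P^H=\operatorname{Rep}(L\rtimes H)$. Note that $H$ is a $p'$-group.

**Lemma 3.2.** *An action of a $p'$-group $H$ on $P$ is determined by the induced homomorphism $H\to O(V,q)$. More precisely, two actions inducing the same homomorphism are related by an equivariant structure on $\operatorname{Id}_P$, unique up to isomorphism. An $H$-equivariant structure on the algebra $Q$ is unique up to isomorphism.*

*Proof.* Every invertible object of $P$ lifts to the centre, so $P$ has no non-trivial inner auto-equivalences. Hence $\operatorname{Aut}_\otimes(P)$ embeds in $\operatorname{BrPic}(P)=O(V,q)$. The remaining ambiguities lie in $H^2(H,L)$, $H^1(H,L)$ and $H^1(H,\operatorname{Aut}Q)$, where $L=\operatorname{Aut}_\otimes(\operatorname{Id}_P)$. These vanish, as the coefficients are $p$-groups. ∎

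The algebra $Q$ is $H$-equivariant, so $H$ acts on ${}_QP_Q$. Transporting this action along $\psi$ gives an action on $P$ in which $h$ induces $\varphi^{-1}h\varphi$ on $V$. By Lemma 3.2, $\psi$ is equivariant in an essentially unique way, after twisting by this automorphism of $H$. It therefore induces an equivalence
$$\Psi:P^H\to({}_QP_Q)^H={}_Q(P^H)_Q.$$

**Definition 3.3.** The bimodule $\mathcal M(f,\varepsilon,H)$ is the category of right $Q$-modules in $P^H$, with right action through $\Psi$. Its distinguished object $X$ is $Q$ itself.

Thus $XX^*=Q$, $XyX^*=\Psi(y)$, and $d(X)=\sqrt p$.

**Lemma 3.4.** *Every cyclic extension of $P^H$ with degree one component $\mathcal M(f,\varepsilon,H)$ is generated by $X$.*

*Proof.* The subcategory generated by all $X^jX^{*j}$ is stable under $y\mapsto XyX^*$. It contains $Q=\operatorname{Fun}(L/(L\cap\varphi L))$, hence the character $\chi\mapsto\chi_0$ of $H$, and hence all shifts of this character. So it contains $\operatorname{Rep}(H)$. Its image in $P$ contains the classes of $v_N,v_{N+1},\dots$, which generate $V/L$. It is therefore all of $P^H$, and the result follows. ∎

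## 4. Objects of dimension $\sqrt p$ in weakly group-theoretical categories

### 4.1. Affine type

**Lemma 4.1.** *Let a finite group $S$ act on a fusion category $P$. Let $Q$ be an equivariant separable algebra that is connected in $P$ and is a sum of $p$ invertible objects. Then $\langle Q\rangle\subseteq P^S$ is equivalent to $\operatorname{Rep}(\mathbb F_p\rtimes K)$, with $Q$ corresponding to $\operatorname{Fun}(\mathbb F_p)$. Here $K\subseteq\mathbb F_p^\times$ is the image of $S$ acting on the summands of $Q$.*

*Proof.* The summands form a group of order $p$. The multiplication of $Q$ identifies the subcategory they generate with $\operatorname{Vec}(\mathbb Z/p)$, and $Q$ with the group algebra. The equivariant structure of $Q$ identifies the action of $S$ with a strict action by group automorphisms. The equivariantization is then $\operatorname{Rep}(\mathbb F_p\rtimes S)$, and $Q$ becomes $\operatorname{Fun}(\mathbb F_p)$. ∎

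We say that $X$ has *affine type* if $\langle XX^*\rangle\simeq\operatorname{Rep}(\mathbb F_p\rtimes K)$ for some $K\subseteq\mathbb F_p^\times$, with the algebra $Q=XX^*$ corresponding to $\operatorname{Fun}(\mathbb F_p)$. In that case
$$\langle X^*X\rangle\simeq\big({}_Q\!\operatorname{Vec}(\mathbb Z/p)_Q\big)^K,$$
and the category being equivariantized is again pointed of dimension $p$. By Lemma 4.1, $X^*$ has affine type, with the same $K$ by a dimension count.

Put $e=|K|$. A generating character of $K$ gives invertible objects $\alpha\in\langle XX^*\rangle$ and $\beta\in\langle X^*X\rangle$ of order $e$, with
$$\alpha X\cong X\beta.\tag{4.1}$$

### 4.2. De-equivariantization

Let $\mathcal B=\bigoplus\mathcal B_{ij}$ be an indecomposable multi-fusion category. Suppose $Z(\mathcal B)$ has a Tannakian subcategory $\operatorname{Rep}(\Gamma)$ with pointed core. Write $\mathcal B=\mathcal D^\Gamma$, where $\mathcal D$ is the multi-fusion category of $\operatorname{Fun}(\Gamma)$-modules in $\mathcal B$. Let $\Phi:\mathcal B\to\mathcal D$ be the forgetful functor.

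The unit of $\mathcal B_{ii}$ splits in $\mathcal D$ into summands indexed by a transitive $\Gamma$-set $\Omega_i=\Gamma/S_i$. The objects of $\mathcal B_{ii}$ sent to multiples of this unit are the equivariant vector bundles on $\Omega_i$. They form a subcategory $\mathcal K_i\simeq\operatorname{Rep}(S_i)$. Each $\mathcal D_{\omega\omega}$ is pointed, because its centre is the core [DMNO, Theorem 3.20].

Let $X\in\mathcal B_{ij}$ be simple with $d(X)^2=p$. The simple summands $x$ of $\Phi(X)$ form one $\Gamma$-orbit. We regard them, with multiplicity, as the edges of a bipartite graph from $\Omega_i$ to $\Omega_j$. If its valencies are $r$ and $s$, then
$$p=rs\,d(x)^2.$$
As $d(x)^2$ is an integer, there are two cases.

* **Matching:** $r=s=1$, and $xx^*$ is a group algebra of order $p$.
* **Covering:** $x$ is invertible and $\{r,s\}=\{1,p\}$. The graph is that of a $p$-to-one map between $\Omega_i$ and $\Omega_j$, in one direction or the other.

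**Lemma 4.2.** *One of $XX^*$ and $X^*X$ generates a category $\operatorname{Rep}(G)$, with $G\subseteq S_p$ transitive, and is the algebra of functions on the $p$ points.*

*Proof.* In the matching case, $XX^*$ lies in $(\mathcal D_{\omega\omega})^{S_i}$ and Lemma 4.1 applies. If $\Omega_i$ covers $\Omega_j$, then $X^*X$ is the algebra $\operatorname{Fun}(S_j/S_i)$ in $\mathcal K_j$. The other covering is symmetric. ∎

**Lemma 4.3.** *Suppose $X$ has affine type with $e>1$.*

1. *Let $g,g'$ be invertible objects of order prime to $p$ with $gX\cong Xg'$. Then $g\in\mathcal K_i$ if and only if $g'\in\mathcal K_j$.*
2. *We have $\alpha\in\mathcal K_i$ and $\beta\in\mathcal K_j$.*
3. *Suppose every $p'$-quotient of $S_j$ is abelian. Then for each invertible $g'\in\mathcal K_j$ of order prime to $p$, there is an invertible $g\in\mathcal K_i$ of order prime to $p$ with $gX\cong Xg'$.*

*Proof.* (1) Suppose $g\in\mathcal K_i$, so that $\Phi(X)\Phi(g')\cong\Phi(X)$. The permutation of $\Omega_j$ induced by $\Phi(g')$ preserves the set of neighbours of each $\omega\in\Omega_i$. This set has $1$ or $p$ elements, and the permutation commutes with a transitive action on it. Having order prime to $p$, the permutation is trivial.

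Each component of $\Phi(g')$ now fixes an edge $x$. It is thus a summand of $x^*x$ and has order dividing $p$, so it is trivial. Hence $g'\in\mathcal K_j$. The converse is symmetric.

(2) In the matching case, $\Phi(XX^*)$ generates only diagonal invertible objects of order dividing $p$, so $\alpha\in\mathcal K_i$. In the covering case, either $\langle XX^*\rangle\subseteq\mathcal K_i$ or $\langle X^*X\rangle\subseteq\mathcal K_j$. Now apply (1) to (4.1).

(3) The object $Xg'$ is $X$ twisted by the pullback of the line bundle $g'$ to the set of edges. If $r=1$, that set is $\Omega_i$, and we take $g$ to be this pullback.

Otherwise $S_j$ has index $p$ in $S_i$, and we must extend the character $g'$ to $S_i$. Let $J$ be the kernel of the action of $S_i$ on $S_i/S_j$. Then $\langle XX^*\rangle=\operatorname{Rep}(S_i/J)$. So $S_i/J$ is transitive of degree $p$ and order $pe$, and is therefore $\mathbb F_p\rtimes K$.

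Let $J/J'$ be the largest abelian $p'$-quotient of $J$. The character $g'$ factors through the $p'$-group $S_j/J'$, which is abelian by hypothesis. Hence $K$ acts trivially on $J/J'$. So does $\mathbb F_p\rtimes K$, since it is generated by the conjugates of $K\neq1$. The Sylow $p$-subgroup of $S_i/J'$ is therefore normal, with complement $S_j/J'$, and $g'$ extends. ∎

## 5. The powers of the generating object

From now on $C$ and $X$ are as in Theorem 1.1. The object $X$ is simple, because the dimension of each summand lies in $\sqrt p\,\mathbb Z$. Put $A=\langle XX^*\rangle$ and $B=\langle X^*X\rangle$. These categories are integral and Morita equivalent.

They are also weakly group-theoretical. For $p\le3$ the principal graph of $X$ has norm $\sqrt p$, so it is $A_3$, $D_4$ or $A_5$, and $d(A)\in\{2,3,6\}$. For $p=5$ and $C$ unitary, we use that every finite depth subfactor of index $5$ is a group-subgroup subfactor up to duality [IMPPS]. In all other cases it is our hypothesis.

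For $n\ge0$, let $\mathcal B^n$ be the multi-fusion category of $C$-valued matrices generated by copies of $X$ in positions $(i,i+1)$, for $0\le i\le n$. Its component $\mathcal B^n_{11}$ consists of sums of summands of words in $X$ and $X^*$ that describe closed walks at the vertex $1$ of the path $0,1,\dots,n+1$. The diagonal components of $\mathcal B^0$ are $A$ and $B$, so Lemma 4.2 applies to $X$.

Let $\nu\ge1$ be the largest integer for which $X^\nu$ is simple, and put $w=X^\nu$.

**Proposition 5.1.** *The object $X$ has affine type. Moreover, $\beta w\cong w\beta^k$ for some $k$, and*
$$X^*Xw=\rho(\beta)\,w,\qquad\text{where }\ \rho(\beta)=\mathbf 1+\frac{p-1}{e}\,(\mathbf 1+\beta+\dots+\beta^{e-1}).$$

*Proof.* To prove that $X$ has affine type we may replace it by $X^*$. So assume that $B=\operatorname{Rep}(G)$ and $X^*X=\operatorname{Fun}(G/G_0)$, with $G\subseteq S_p$ transitive. Put $y=X^{\nu-1}$.

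We claim that $(yy^*)_B=\mathbf 1$. This algebra has $p$-power dimension. Since $Xy$ is simple, it has no non-trivial summand in common with $X^*X$. Write it in the form (2.2). As $p^2\nmid|G|$, both $[G:S]$ and $\dim\pi$ lie in $\{1,p\}$.

If $[G:S]=p$, then $S$ is a $p'$-group and is intransitive on $G/G_0$. If $S=G$ and $\dim\pi=p$, then $\pi$ is reducible on the $p'$-group $G_0$. Either case gives a non-trivial common summand, so the claim holds.

Write $XX^*=\mathbf 1\oplus a$ and $X^*X=\mathbf 1\oplus b$. The objects $Xy$ and $yX$ are simple, whereas $XyX$ is not. Frobenius reciprocity gives
$$\operatorname{Hom}(by,ya)\ne0.\tag{5.1}$$

By Burnside's theorem on groups of prime degree, $G$ is affine or $2$-transitive. Suppose it is $2$-transitive. Then $b$, and hence $by$, is simple. Comparing dimensions in (5.1) gives $by\cong ya$. As $b$ generates $B$ and $a$ generates $A$, the categories $By$ and $yA$ have the same simple objects. By (2.1) and its right-handed version, $(y^*y)_A=\mathbf 1$.

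The rule $uy\cong yu'$ therefore defines an isomorphism of based rings $K(B)\cong K(A)$. The category $A$ consists of $\operatorname{Fun}(G/G_0)$-bimodules in $\operatorname{Rep}(G)$, and contains $\operatorname{Rep}(G_0)$ with index $p$. So $\operatorname{Rep}(G)$ has a subcategory of index $p$. This means that $G$ has a normal subgroup of order $p$, and is affine.

Now return to the original $X$. Both $X$ and $X^*$ have affine type, so the claim gives $(yy^*)_B=(y^*y)_A=\mathbf 1$. By (5.1), $b'y\cong ya'$ for some simple summands $b'\subseteq b$ and $a'\subseteq a$. These are faithful representations, so as before $uy\cong yu'$ defines an isomorphism $K(B)\cong K(A)$.

If $e>1$, all invertible objects of $A$ are powers of $\alpha$. Hence $\beta y\cong y\alpha^k$, and $\beta w\cong w\beta^k$ by (4.1). If $e=1$, this assertion is trivial.

Finally, $Xw$ is not simple, so $(ww^*)_B$ is a non-trivial algebra of $p$-power dimension. By (2.2) it is $\operatorname{Fun}(\mathbb F_p)$. Thus $Bw\simeq\operatorname{Rep}(K)$, with $w$ corresponding to the trivial representation. Restricting $\operatorname{Fun}(\mathbb F_p)$ to $K$ gives the formula for $X^*Xw$. ∎

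Let $U=w\cdot(K(C)\otimes\mathbb Q)$. This finite-dimensional space is stable under left multiplication by $X$ and by $\beta$. On it, $X^*X$ acts as the invertible operator $\rho(\beta)$. Hence $X$ is invertible on $U$, the space $U$ is stable under $X^*$, and
$$X^*=\rho(\beta)X^{-1}\quad\text{on }U.\tag{5.2}$$

**Proposition 5.2.** *There are invertible objects $\beta_0=\beta,\ \beta_1=\alpha,\ \beta_2,\dots$ of $C_0$, of order prime to $p$, with $\beta_{j+1}X\cong X\beta_j$. They generate a pointed subcategory $D$ of $p$-power index in $C_0$.*

*Proof.* Suppose $\beta_0,\dots,\beta_n$ have been found, with $n\ge1$. Since $\beta_{j+1}\subseteq X\beta_jX^*$, they lie in $\mathcal N=\mathcal B^n_{11}$. Let $D_n$ be the group they generate.

On $U$ we have $\beta_j=X^j\beta X^{-j}$. By (5.2), a word describing a closed walk at the vertex $1$ acts on $U$ as a product of operators $\rho(\beta_i)$, with one factor for each step from $i+1$ to $i$. Apply such words to $w\in U$. It follows that every simple object of $\mathcal Nw$ has the form $gw$ with $g\in D_n$. By (2.1),
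$$d(\mathcal N)=|D_nw|\cdot d((ww^*)_{\mathcal N}).$$
The last factor divides $p^\nu$, so $D_n$ has $p$-power index in $\mathcal N$. By Lemma 2.1, $\mathcal N$ is weakly group-theoretical. It is also integral, so Section 4.2 applies to $\mathcal B^n$.

If $e=1$, take $\beta_{n+1}=\mathbf 1$. Suppose $e>1$. Lemma 4.3(2), applied to the last copy of $X$, gives $\alpha\in\mathcal K_n$. Repeated use of Lemma 4.3(1) then gives $\beta_n\in\mathcal K_1$.

Let $G$ be a $p'$-quotient of $S_1$, so that $\operatorname{Rep}(G)\subseteq\mathcal N$. The algebra $(ww^*)_{\operatorname{Rep}(G)}$ has $p$-power dimension, so it is trivial by (2.2). Thus $\pi w$ is simple for every irreducible representation $\pi$ of $G$. All simple objects of $\mathcal Nw$ have dimension $d(w)$, so $G$ is abelian.

We may now apply Lemma 4.3(3) to the copy of $X$ in position $(0,1)$. This produces $\beta_{n+1}$ and completes the induction. For large $n$ we have $\mathcal N=C_0$, which gives the last assertion. ∎

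**Proposition 5.3.** *The category $D$ lifts to a Tannakian subcategory of $Z(C_0)$. The auto-equivalence corresponding to $C_1$ sends the lift of $\beta_j$ to the lift of $\beta_{j+1}$.*

*Proof.* We may assume $e>1$, so $p$ is odd. By Lemma 2.1, $C_0$ is weakly group-theoretical, and hence so is $C$. Dimensions in $Z(C)$ lie in $\mathbb Z[\sqrt p]$, so its core has no Ising factor.

Apply Section 4.2 with $\mathcal B=C$. There is a single set $\Omega$, so $r=s$ and we are in the matching case. Thus $\Phi(X)$ is supported on the graph of an equivariant permutation $\sigma$ of $\Omega$. Consequently $C_0$ is supported on the diagonal, and $C_1$ on the graph of $\sigma$.

By Lemma 4.3, each $\beta_j$ is an equivariant line bundle on $\Omega$. For any such bundle $\xi$, the flip of vector spaces gives isomorphisms
$$\xi y\cong y\xi\quad(y\in C_0),\qquad(\sigma^*\xi)\,y\cong y\xi\quad(y\in C_1),$$
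compatible with tensor products. The first family gives the Tannakian lift of $D$, and the second gives (2.3). Finally $\sigma^*\beta_j=\beta_{j+1}$, because $XX^*$ has no non-trivial invertible summand. ∎

## 6. The classification

Write $D=\operatorname{Rep}(H)$, where $H$ is an abelian $p'$-group, and $C_0=P^H$. The category $P$ is integral of $p$-power dimension.

The algebra $Q=XX^*$ has no non-trivial summand in $D$, so it remains connected in $P$. Its summands in $P$ have $p$-power dimension less than $p$, so they are invertible.

The object $X$ gives an equivalence
$$\Psi:P^H\to{}_Q(P^H)_Q=({}_QP_Q)^H,\qquad y\mapsto XyX^*.$$
By Proposition 5.3, $\Psi$ preserves the central subcategory $\operatorname{Rep}(H)$. It is therefore induced by an equivalence $\psi:P\to{}_QP_Q$ that is equivariant up to an automorphism of $H$.

The equivalence $\psi$ defines an invertible $P$-bimodule $P_1$ with a simple object $x$ such that $xx^*=Q$. The objects $x^jx^{*j}$ are the images of $X^jX^{*j}$, so they generate $P$. Let $\varphi$ be the auto-equivalence of $Z(P)$ corresponding to $P_1$. Put
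$$V=\operatorname{Inv}Z(P),\qquad L=\ker(F:V\to\operatorname{Inv}P).$$

**Lemma 6.1.** *The category $Z(P)$ is pointed, and $(V,L,\varphi)$ satisfies the hypotheses of Lemma 3.1.*

*Proof.* An element $z\in L$ is a monoidal automorphism of $\operatorname{Id}_P$. Write $z(u)$ for its value on a simple object $u$. As $P$ has a non-trivial cyclic grading, $L\ne0$.

Suppose $z$ and $\varphi z$ both lie in $L$. Then (2.3) is given by a scalar on each simple object of $P_1$. Up to inversion, this scalar changes by $(\varphi z)(u)$ under left multiplication by $u$, and by $z(u')$ under right multiplication by $u'$. If $u\subseteq xu'x^*$, then $ux$ and $xu'$ share a summand. So $z(u')=1$ implies $(\varphi z)(u)=1$.

If the whole $\varphi$-orbit of $z$ lies in $L$, induction on $j$ shows that every element of the orbit is trivial on $x^jx^{*j}$. Hence $\bigcap_j\varphi^jL=0$.

In particular, some $z\in L$ has $\varphi z\notin L$. Put $g_j=F(\varphi^jz)$. By (2.3), $g_1x\cong x$, so $g_1$ generates the group of summands of $Q$. Also $xg_jx^*=g_{j+1}Q$. Therefore $x^jx^{*j}$ is a sum of products of $g_1,\dots,g_j$.

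It follows that $P$ is pointed, with abelian group of simple objects $V/L$. Then $L$ is the character group of $V/L$, so $|V|=d(P)^2$. Thus $Z(P)$ is pointed and $L$ is Lagrangian. Finally, $F(\varphi L)$ fixes $x$ and contains $g_1$, so it has order $p$. This gives $[L:L\cap\varphi L]=p$. ∎

*Proof of Theorem 1.1.* Lemmas 6.1 and 3.1 identify $(V,q,L,\varphi)$ with the space attached to some $f$ and $\varepsilon$. The functor $F$ identifies the Tannakian subcategory $\varphi^NL$ with $P$. So $P=\operatorname{Vec}(V/L)$, and $P_1$ is the bimodule of Section 3.2.

The action of $H$ on $P$ gives a homomorphism $H\to O(V,q)$. Its image preserves $L$ and is normalized by $\varphi$.

We check that this homomorphism is injective. Its kernel acts trivially on the summands of $Q$, so by Lemma 4.1 the character $\alpha$ is trivial on the kernel. The kernel is stable under the automorphism of $H$ attached to $\psi$, so every $\beta_j$ is trivial on it. The $\beta_j$ generate $\widehat H$, so the kernel is trivial.

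By Lemma 3.1, $(f,\varepsilon,H)$ is a datum. By Lemma 3.2, the action of $H$ and the equivariant structures on $Q$ and $\psi$ agree with those of Section 3.2. Therefore $C_0\simeq\operatorname{Rep}(L\rtimes H)$ and $C_1\simeq\mathcal M(f,\varepsilon,H)$. The converse is Lemma 3.4. ∎

## 7. Explicit enumeration of the cyclic extensions

Fix a datum, and write $C_0=\operatorname{Rep}(L\rtimes H)$ and $\mathcal M=\mathcal M(f,\varepsilon,H)$. If $H=1$ then $\operatorname{Inv}Z(C_0)=V$. If $H\ne1$, then $H$ acts faithfully on $L$ with no non-zero fixed vector. The group $L\rtimes H$ then has trivial centre and abelianization $H$, so $\operatorname{Inv}Z(C_0)=\widehat H$.

*Proof of Theorem 1.2.* (3) In both cases $\operatorname{Rep}(H)$ is the $p'$-part of the pointed subcategory of $Z(C_0)$, so it is canonical. De-equivariantization recovers $P$, and hence $(V,q,L)$. An auto-equivalence of $Z(C_0)$ induces an isometry of $V$, well defined modulo $H$. For $\mathcal M$ this gives the coset $tH$. The last assertion follows from Lemma 3.1.

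(1) If an extension exists then $\mathcal M^{\boxtimes M}$ is trivial, so $t^M\in H$.

Conversely, suppose $t^M\in H$. Then $\mathcal M^{\boxtimes M}$ is the equivariantization of the trivial $P$-bimodule for some equivariant structure. Since $H^1(H,V)=0$, this structure is given by a class $c\in H^2(H,\mathbb C^\times)$. The equivariantization consists of the $c$-projective representations of $L\rtimes H$. It contains $X^M$, whose dimension is a power of $p$, so taking determinants shows that $c$ is trivial. Thus $\mathcal M^{\boxtimes M}$ is trivial.

Let $\widetilde\varphi$ be the auto-equivalence of $Z(C_0)$ given by $\mathcal M$, and choose a monoidal isomorphism $\eta:\widetilde\varphi^M\to\operatorname{Id}$. The ratio $o$ of $\widetilde\varphi\eta$ and $\eta\widetilde\varphi$ is a character of the universal grading group of $Z(C_0)$. That group is $V$ if $H=1$, and $H$ otherwise. Rescaling $\eta$ multiplies $o$ by an arbitrary character trivial on the $\varphi$-fixed subgroup. So it suffices to show that $o$ is trivial on that subgroup.

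Suppose $H=1$, and let $z\in V$ be fixed. Choose an isomorphism $\theta:\widetilde\varphi z\to z$. Then $\eta_z$ is a scalar multiple of the $M$-fold composite of $\theta$. Naturality of $\eta$ with respect to $\theta$ gives $\eta_{\widetilde\varphi z}=\widetilde\varphi(\eta_z)$, so $o(z)=1$.

Suppose $H\ne1$. A fixed element of $H$ is a constant sequence with square one, so we need only consider the case $-1\in H$. In the $\mathbb Z$-graded category $\bigoplus_n\mathcal M^{\boxtimes n}$, the isomorphism $\eta$ gives an invertible object $u$ of degree $M$ with
$$Xu\cong o^{\pm1}uX.$$
Divide the rational Grothendieck ring of this category by the relations $\xi=\xi(-1)$ for $\xi\in\widehat H$. These relations are stable under the shift. The degree zero part of the quotient is $\mathbb Q$, since only one conjugacy class of $L\rtimes H$ lies over $-1$. Both $XX^*$ and $X^*X$ map to $1$. So the quotient is the commutative ring $\mathbb Q[X^{\pm1}]$, and $o(-1)=1$.

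(2) By Section 2.2, the number of extensions is $|H^2(\mathbb Z/M,\operatorname{Inv}Z(C_0))|$.

If $H=1$, the fixed space $V^t$ is one-dimensional, since $V$ is a cyclic module and $f(1)=0$. The norm $(t^M-1)/(t-1)$ vanishes on $V$ exactly when $(t-1)f$ divides $t^M-1$. This gives the stated count.

If $H\ne1$, the cohomology group is a quotient of $\widehat H^{\,t}$, whose order is $|H^t|\le2$. ∎

**Example 7.1.** For $N=1$ and $H=1$ we have $f=t^2-1$. Additional extensions occur when $4\mid M$ for $p=2$, and when $6\mid M$ for $p=3$. These are the grading groups of the special $A_3$ and $D_4$ families in [EM2].

For $p=2$ and $N=2$ there are two families. The polynomial $t^4+1$ gives the family arising from the wreath product of an Ising category with $\mathbb Z/2$. The polynomial $t^4+t^3+t+1$ gives a $\mathbb Z/6$-graded category of dimension $24$, unique up to twisting. Its graded pieces have $4,2,1,2,1,2$ simple objects, of dimensions $1,\sqrt2,2,\sqrt2,2,\sqrt2$ respectively.
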